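\documentclass{article}

\usepackage[top=2cm, bottom=2cm, left=2cm, right=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{op}[theorem]{Open Questions}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\di}{\mathrm{div}}
\newcommand{\dr}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Wr}{\mathcal{W}}
\newcommand{\vPhi}{\vec{\Phi}}
\newcommand{\vPsi}{\vec{\Psi}}
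\newcommand{\vH}{\vec{H}}
\newcommand{\vL}{\vec{L}}
\newcommand{\vA}{\vec{A}}
\newcommand{\vB}{\vec{B}}
\newcommand{\vP}{\vec{P}}
\newcommand{\vF}{\vec{F}}
\newcommand{\vX}{\vec{X}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vg}{\vec{\gamma}}
\newcommand{\vnu}{\vec{\nu}}

\title{Failure of the Li--Yau inequality in dimension larger than two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that in every dimension $n\geq 3$, the scale-invariant energy $\int|\vH|^n$ of a closed immersed submanifold gives no bound on its multiplicity, in contrast with the Li--Yau inequality for surfaces. We also construct integral $n$-varifolds with mean curvature in $L^n$ which are smoothly immersed away from one point and have infinite density at that point. The examples are hypersurfaces if $n\geq 4$. If $n=3$ they lie in $\R^8$, and they come from the Diophantine approximation of the ratio between the areas of two minimal tori. We then identify the correct substitute in the Lorentz scale: the Li--Yau inequality holds, up to a constant, with the $L^{(n,q)}$-norm of the mean curvature if and only if $q\leq 2$. Finally, we show that in large dimension, hypersurfaces can intersect themselves with an energy arbitrarily close to that of the round sphere.
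\end{abstract}

\section{Introduction}

Upper bounds on the volume of extrinsic balls are the first step in most arguments on the regularity and the compactness of submanifolds. They are needed to take blow-ups, to count sheets and to exclude self-intersections. For an immersion $\vPhi\colon\Sigma^n\to\R^d$ of a closed manifold with mean curvature $\vH_{\vPhi}$, the simplest scale-invariant quantity from which one can hope to deduce such bounds is the Willmore--Chen energy
\begin{align*}
	\Wr(\vPhi)\coloneqq\int_{\Sigma}|\vH_{\vPhi}|^n\,d\vol_{g_{\vPhi}}.
\end{align*}
Chen \cite{chen} proved that $\Wr(\vPhi)\geq|\s^n|$, with equality for round spheres. In this work, we ask whether $\Wr(\vPhi)$ controls the multiplicity $\theta_{\vPhi}(\vx)\coloneqq\sharp\vPhi^{-1}(\{\vx\})$ and, more generally, the density ratios of $\vPhi$.\\

For $n=2$, the answer is the inequality of Li--Yau \cite{liyau},
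\begin{align}\label{eq:LY}
	\forall\vx\in\R^d,\qquad 4\pi\,\theta_{\vPhi}(\vx)\leq\Wr(\vPhi).
\end{align}
In particular, surfaces with energy less than $8\pi=2|\s^2|$ are embedded. Simon \cite{simon93} derived \eqref{eq:LY} from the monotonicity formula, together with a bound on the area of all extrinsic balls. Kuwert--Sch\"atzle \cite[Appendix A]{ks} extended this argument to integral $2$-varifolds with mean curvature in $L^2$, and showed that their density exists, is finite at every point and is upper semicontinuous. These facts underlie the variational theory of the Willmore energy.\\

For $n\geq 3$, the density of a varifold is known to be finite when $\vH\in L^p$ for some $p>n$, see \cite{allard,simon83}. At the critical exponent $p=n$, Allard \cite[8.3]{allard} obtained a lower bound on the density ratios. An upper bound is false if real multiplicities are allowed: an $n$-plane with multiplicity $|\log|\vx||^{1/2}$ near the origin has mean curvature in $L^n$. This example says nothing about immersions or integral varifolds, whose multiplicity cannot vary continuously. For immersions of even dimension $n\geq4$, Martino--Rivi\`ere \cite[Proposition 3.7]{MR} recently obtained an upper bound from a much stronger scale-invariant energy, which involves $\frac n2-1$ derivatives of the second fundamental form. To our knowledge, it has remained open in every dimension $n\geq3$ whether $\Wr$ itself bounds the multiplicity, and whether integral varifolds with $\vH\in L^n$ have finite density.\\

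We answer both questions in the negative. We shall assume that
\begin{align}\label{eq:range}
	n\geq4\ \text{ and }\ d\geq n+1,\qquad\text{or}\qquad n=3\ \text{ and }\ d\geq 8.
\end{align}

\begin{theorem}\label{th:multiplicity}
	Assume \eqref{eq:range}. There exists $C=C(n)>0$ such that for every integer $K\geq2$, there exist a closed connected oriented $n$-manifold $\Sigma$ and a smooth immersion $\vPhi\colon\Sigma\to\R^d$ with
	\begin{align*}
		\Wr(\vPhi)\leq C\qquad\text{and}\qquad\max_{\R^d}\theta_{\vPhi}\geq K.
	\end{align*}
	If $n\geq4$, one can take $\Sigma=\s^1\times\s^{n-1}$. Moreover, there exist immersions $\s^1\times\s^2\to\R^4$ with a point of multiplicity at least $K$ and energy at most $C\log K$.
\end{theorem}

In particular, an inequality of the form $\theta_{\vPhi}\leq C\,\Wr(\vPhi)$ fails for all $d>n\geq3$. Under \eqref{eq:range}, no function of $\Wr(\vPhi)$ bounds $\theta_{\vPhi}$.

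\begin{theorem}\label{th:density}
	Assume \eqref{eq:range}. There exists a compactly supported integral $n$-varifold in $\R^d$, with weight measure $\mu$ and mean curvature $\vH\in L^n(\mu)$, which is induced by a smooth proper immersion into $\R^d\setminus\{0\}$ and satisfies for all small $r>0$
	\begin{align*}
		C^{-1}\,r^n\,|\log r|^{\beta}\leq\mu\big(\B^d(0,r)\big)\leq C\,r^n\,|\log r|^{\beta}.
	\end{align*}
	Here $\beta=\frac12$ if $n\geq4$ and $\beta=\frac14$ if $n=3$. In particular, the density at the origin is infinite, and there is no tangent varifold there.
\end{theorem}

Our starting point is the main idea of \cite{MR}. When an error term is quadratic in the curvature, it is controlled by the Lorentz norm $L^{(n,2)}$, which is stronger than the $L^n$-norm as soon as $n>2$. Martino--Rivi\`ere apply this to the Gauss equation and, in \cite[Section 4.6]{MR}, to the monotonicity formula, once the volume growth is known. We observe that the resulting estimate closes by itself. This gives the positive part of the next theorem, whose second part shows that the exponent $2$ is optimal.

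\begin{theorem}\label{th:Lorentz}
	Let $d>n\geq3$.
	\begin{enumerate}
		\item\label{it:positive} Consider an integral $n$-varifold in an open set $U\subset\R^d$, with weight measure $\mu$ and mean curvature $\vH\in L^{(n,2)}_{\mathrm{loc}}(\mu)$. For all $\B^d(\vx,\rho)\Subset U$ and $0<\sigma<\rho$, it holds
		\begin{align}\label{eq:monotone}
			\frac{\mu(\B^d(\vx,\sigma))^{1/n}}{\sigma}\leq\frac{\mu(\B^d(\vx,\rho))^{1/n}}{\rho}+2\,\|\vH\|_{L^{(n,2)}(\B^d(\vx,\rho),\mu)}.
		\end{align}
		The density exists at every point of $U$, is finite and is upper semicontinuous.
		\item\label{it:sharp} Let $q\in[1,+\infty]$. There exists $C>0$ such that $\theta_{\vPhi}\leq C\,\|\vH_{\vPhi}\|_{L^{(n,q)}(\Sigma)}^n$ for all immersions of closed $n$-manifolds into $\R^d$ if and only if $q\leq2$.
	\end{enumerate}
\end{theorem}

The embeddedness criterion contained in \eqref{eq:LY} also fails, at least in large dimension.

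\begin{theorem}\label{th:threshold}
	Let $K\geq2$ and $\delta>0$. For $n$ large enough depending on $K$ and $\delta$, there exists an immersion $\vPhi\colon\s^n\to\R^{n+1}$ with a point of multiplicity at least $K$ and $\Wr(\vPhi)\leq(1+\delta)\,|\s^n|$.
\end{theorem}

We now sketch the proofs of Theorems \ref{th:multiplicity} and \ref{th:density}. Consider a submanifold which is close to a cone at each scale $r=e^{-t}$, with density ratio $m(t)$ and $|\vH|\simeq\kappa(t)/r$. The monotonicity formula allows $m$ to grow at the quadratic rate $m\kappa^2$, whereas the energy spent per unit of $t$ is only $m\kappa^n$. Raising the density should therefore cost $\int\kappa^{n-2}\,dm$. This is the gap between $L^{(n,2)}$ and $L^n$. To exploit it, we need a continuous path of submanifolds of the unit sphere, the links of the cones, whose volume $m$ tends to infinity while their mean curvature $\kappa$ tends to zero fast enough. The difficulty is that the volume is constant along any smooth path of minimal links.\\

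For $n\geq4$, we deform a great circle covered $k$ times into a great circle covered $k+1$ times, through curves of geodesic curvature $O(1/k)$. Tubes of a suitable radius around these curves are almost minimal hypersurfaces of $\s^n$. This gives $\kappa\simeq1/m$, and the cost $\int m^{2-n}dm$ is finite exactly when $n\geq4$.\\

For $n=3$, this cost diverges logarithmically and another mechanism is needed. We use the Clifford torus and the equilateral torus, whose areas have an irrational ratio. They admit covers of degree comparable to $m$ which are isometric up to an error $O(m^{-2})$, and this error can have either sign. We can thus trade copies of either torus for copies of the other, and gain area in both directions. Between two trades, the sheets are reconnected at an arbitrarily small cost. We obtain $\kappa\simeq m^{-2}$, which is enough.\\

Several ingredients are classical. Slow rotations across the scales were used by Hutchinson--Meier \cite{hm} to obtain non-unique tangent cones. The flat minimal tori that we use belong to the families of Kenmotsu \cite{kenmotsu} and Bryant \cite{bryant}, and the interpolation between isometric minimal immersions by an orthogonal sum goes back to do Carmo--Wallach \cite{dcw}. A gap between $L^{(n,2)}$ and $L^n$ has also been found recently for $n$-Laplace systems with antisymmetric potentials, see Martino--Schikorra \cite{MS1,MS2} and Schlagenhauf \cite{schlagenhauf}. The following points are not settled here.

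\begin{op}
	\begin{enumerate}
		\item Do Theorems \ref{th:multiplicity} and \ref{th:density} hold, with bounded energy, for $n=3$ and $4\leq d\leq7$?
		\item Does Theorem \ref{th:density} hold for embedded hypersurfaces?
		\item For which $q>2$ does $\vH\in L^{(n,q)}$ imply that the density is finite? See Remark \ref{rk:exponents}.
		\item What is the smallest dimension in which $\Wr(\vPhi)<2|\s^n|$ does not imply embeddedness?
	\end{enumerate}
\end{op}

\subsubsection*{Organization of the paper.}

Section \ref{sec:Setting} contains the notations and three elementary lemmas used in both constructions. In Section \ref{sec:Balls}, we prove the positive statements of Theorem \ref{th:Lorentz}. In Section \ref{sec:Tubes}, we construct the hypersurfaces, which gives Theorems \ref{th:multiplicity} and \ref{th:density} for $n\geq4$ and completes the proof of Theorem \ref{th:Lorentz}. Section \ref{sec:Three} is devoted to the dimension three. Theorem \ref{th:threshold} is proved in Section \ref{sec:Threshold}.

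\section{Geometric and analytic setting}\label{sec:Setting}

\subsection{Notations}

We write $\B^d(\vx,r)$ for open Euclidean balls. Given an immersion $\vPhi\colon\Sigma^n\to\R^d$, we denote by $g_{\vPhi}$ the induced metric, by $\vH_{\vPhi}\coloneqq\frac1n\Delta_{g_{\vPhi}}\vPhi$ the mean curvature and by $\mu_{\vPhi}\coloneqq\vPhi_*\vol_{g_{\vPhi}}$ the image measure. Unless stated otherwise, constants $C$ depend only on $n$, and $u\simeq v$ means $C^{-1}v\leq u\leq Cv$. We fix once and for all a smooth function
\begin{align*}
	\chi\colon[0,1]\to[0,\tfrac\pi2],\qquad\chi=0\ \text{ near }0,\qquad\chi=\tfrac\pi2\ \text{ near }1.
\end{align*}

\subsection{Lorentz spaces}

We refer to \cite[Section 1.4]{grafakos}. On a measure space $(X,\mu)$ and for $1\leq q<+\infty$, we set
\begin{align}\label{eq:defLorentz}
	\|f\|_{L^{(n,q)}(X)}^q\coloneqq n\int_0^{+\infty}\tau^{q-1}\,\mu(\{|f|>\tau\})^{q/n}\,d\tau,
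\end{align}
and $\|f\|_{L^{(n,\infty)}(X)}\coloneqq\sup_\tau\tau\,\mu(\{|f|>\tau\})^{1/n}$. The case $q=n$ is the $L^n$-norm, and $\|f\|_{L^{(n,q')}}\leq C(n,q,q')\|f\|_{L^{(n,q)}}$ if $q\leq q'$. The norms of $\vH_{\vPhi}$ for the measure $\vol_{g_{\vPhi}}$ are invariant under dilations of $\vPhi$. If $1\leq q\leq n$ and $X=\bigcup_jX_j$, the subadditivity of $s\mapsto s^{q/n}$ gives
\begin{align}\label{eq:subadd}
	\|f\|_{L^{(n,q)}(X)}^q\leq\sum_j\|f\|_{L^{(n,q)}(X_j)}^q,\qquad\text{and}\qquad\|f\|_{L^{(n,q)}(X_j)}^q\leq n\,\|f\|_{L^\infty(X_j)}^q\,\mu(X_j)^{q/n}.
\end{align}

\subsection{Varifolds}

We refer to \cite{simon83}. An integral $n$-varifold in $U$ with weight measure $\mu$ has mean curvature $\vH\in L^1_{\mathrm{loc}}(\mu)$ if
\begin{align}\label{eq:firstvar}
	\forall\vX\in C^1_c(U;\R^d),\qquad\int\di^{\top}\vX\,d\mu=-n\int\vH\cdot\vX\,d\mu.
\end{align}
By a theorem of Brakke \cite[5.8]{brakke}, $\vH$ is then orthogonal to the tangent plane $\mu$-almost everywhere. The density at $\vx$ is the limit of $\mu(\B^d(\vx,r))/(|\B^n|r^n)$ as $r\to0$. For an immersion of a closed manifold, it equals $\theta_{\vPhi}(\vx)$.

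\begin{lemma}\label{lm:removable}
	Let $\vPhi\colon\Sigma^n\to\R^d\setminus\{0\}$ be a proper immersion of a manifold without boundary, with bounded image. Assume that $\mu_{\vPhi}(\B^d(0,r))=o(r)$ as $r\to0$ and that $\vH_{\vPhi}\in L^n(\Sigma)$. Then $\vPhi$ induces a compactly supported integral varifold in $\R^d$, with mean curvature in $L^n(\mu_{\vPhi})$.
\end{lemma}

\begin{proof}
	The total volume is finite. Two smooth sheets agree to second order at almost every point of their intersection. Hence $\vH_{\vPhi}$ descends to a function $\vH\in L^n(\mu_{\vPhi})$, and \eqref{eq:firstvar} holds if $\vX$ vanishes near $0$. Given any $\vX$, we apply this to $\eta_r\vX$, where $\eta_r$ vanishes on $\B^d(0,r)$, equals $1$ outside of $\B^d(0,2r)$ and satisfies $|\nabla\eta_r|\leq2/r$. The term containing $\nabla\eta_r$ is $O(r^{-1}\mu_{\vPhi}(\B^d(0,2r)))$, which tends to $0$.
\end{proof}

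\subsection{Slowly varying cones}

Let $(Y,g_Y)$ be a closed manifold of dimension $n-2$. Consider maps $\vL_{\vp,\lambda}\colon\R\times Y\to\s^{d-1}$, smooth with respect to $(\vp,\lambda,x,y)\in[0,\frac\pi2]\times[\frac12,2]\times\R\times Y$. We call such a family \emph{admissible} if the following two properties hold.
\begin{enumerate}
	\item There are skew-symmetric matrices $M_\lambda$, smooth in $\lambda$, such that $\vL_{\vp,\lambda}(x,y)=e^{xM_\lambda}\vL_{\vp,\lambda}(0,y)$.
	\item For every $\vp$, the map $\vL_{\vp,1}$ is a minimal immersion into $\s^{d-1}$.
\end{enumerate}

\begin{lemma}\label{lm:cones}
	Given an admissible family, there exist $\eta_0>0$ and $C>0$ with the following property. Let $I\subset\R$ be an interval, $\vp\in C^\infty(I;[0,\frac\pi2])$ and $\lambda\in[\frac12,2]$ be such that
	\begin{align*}
		\eta\coloneqq|\lambda-1|+\|\vp'\|_{L^\infty}+\|\vp''\|_{L^\infty}\leq\eta_0.
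	\end{align*}
	Then $\vPhi(t,x,y)\coloneqq e^{-t}\vL_{\vp(t),\lambda}(x,y)$ is an immersion of $I\times\R\times Y$. With $g_0\coloneqq dt^2+dx^2+g_Y$, it holds
	\begin{align*}
		C^{-1}e^{-2t}g_0\leq g_{\vPhi}\leq C\,e^{-2t}g_0,\qquad\text{and}\qquad|\vH_{\vPhi}|\leq C\,\eta\,e^{t}.
	\end{align*}
\end{lemma}

\begin{proof}
	Fix $(t_0,x_0)$ and consider the similar map $e^{t_0}e^{-x_0M_\lambda}\vPhi(t_0+\cdot,x_0+\cdot,\cdot)$. Its $2$-jet at $(0,0,y)$ is a smooth function of $(y,\vp(t_0))$, which ranges in a compact set, and of $(\lambda,\vp'(t_0),\vp''(t_0))$. If the latter triple is $(1,0,0)$, this is the $2$-jet of the cone over $\vL_{\vp(t_0),1}$, which is an immersion with zero mean curvature. The metric and the mean curvature are smooth functions on the open set of $2$-jets of immersions. The estimates follow from compactness and the mean value inequality.
\end{proof}

We shall close our cones with the following caps. By scale invariance, their contribution to the norms of $\vH$ does not depend on the scale at which they are attached.

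\begin{lemma}\label{lm:caps}
	Let $\vP\colon X\to\s^{p-1}$ be an immersion of a closed manifold, $\ell\geq1$ and $c_1,c_2>0$. Consider the cone $e^{-t}(c_1\vP(x),c_2\,\omega)$, with $(t,x,\omega)\in\R\times X\times\s^\ell$. Each of its halves $\{t\geq0\}$ and $\{t\leq0\}$ extends smoothly across $\{t=0\}$ by an immersion of $X\times\overline{\B^{\ell+1}}$ into $\R^{p+\ell+1}\setminus\{0\}$.
\end{lemma}

\begin{proof}
	Choose a smooth regular curve $(u,v)\colon[0,1]\to(0,+\infty)\times[0,+\infty)$ such that $v>0$ on $(0,1]$, such that $u$ is constant and $v(s)=s$ near $s=0$, and such that $(u,v)(s)=e^{\pm(1-s)}(c_1,c_2)$ near $s=1$. The map $(x,s\omega)\mapsto(u(s)\vP(x),v(s)\omega)$ is a smooth immersion. It extends the first half if the sign is $+$, and the second half otherwise.
\end{proof}

\section{Density ratios under a Lorentz bound}\label{sec:Balls}

In this section, we prove Item \ref{it:positive} of Theorem \ref{th:Lorentz} and the case $q\leq2$ of Item \ref{it:sharp}. We take the origin as the centre, and we fix $0<\sigma<\rho$. We set
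\begin{align*}
	B_r\coloneqq\B^d(0,r),\qquad D(r)\coloneqq\frac{\mu(B_r)}{r^n},\qquad M\coloneqq\sup_{\sigma\leq r\leq\rho}D(r)<+\infty,\qquad h\coloneqq\|\vH\|_{L^{(n,2)}(B_\rho,\mu)},
\end{align*}
and $|\vx|_s\coloneqq\max(|\vx|,s)$. We may assume that $M>0$. We first estimate the quadratic term of the monotonicity formula by a power of $M$ which is less than one.

\begin{claim}\label{cl:quadratic}
	It holds $\displaystyle J\coloneqq\int_{B_\rho}|\vH|^2\,|\vx|_\sigma^{2-n}\,d\mu\leq M^{1-\frac2n}\,h^2$.
\end{claim}

\begin{proof}
	For every $r>0$, we have $\mu(B_\rho\cap\{|\vx|_\sigma<r\})\leq Mr^n$. Hence every Borel set $E\subset B_\rho$ satisfies
	\begin{align*}
		\int_E|\vx|_\sigma^{2-n}\,d\mu\leq(n-2)\int_0^{+\infty}r^{1-n}\min\big(\mu(E),Mr^n\big)\,dr=\frac n2\,M^{1-\frac2n}\,\mu(E)^{\frac2n}.
	\end{align*}
	We take $E=B_\rho\cap\{|\vH|>\tau\}$, integrate against $2\tau\,d\tau$ and use \eqref{eq:defLorentz}.
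\end{proof}

\begin{proof}[Proof of Item \ref{it:positive} of Theorem \ref{th:Lorentz}.]
	Let $s\in[\sigma,\rho]$. The monotonicity identity \cite[Section 17]{simon83}, which is \eqref{eq:firstvar} for the vector field $(|\vx|_s^{-n}-\rho^{-n})_+\,\vx$, reads
	\begin{align*}
		D(s)+\int_{B_\rho\setminus B_s}\frac{|\vx^\perp|^2}{|\vx|^{n+2}}\,d\mu=D(\rho)-\int_{B_\rho}\big(|\vx|_s^{-n}-\rho^{-n}\big)\,\vH\cdot\vx\ d\mu.
	\end{align*}
	By Brakke's theorem, we have $|\vH\cdot\vx|\leq|\vH||\vx^\perp|$. On $B_\rho\setminus B_s$, we use
	\begin{align*}
		\frac{|\vH||\vx^\perp|}{|\vx|^n}\leq\frac{|\vx^\perp|^2}{|\vx|^{n+2}}+\frac{|\vH|^2}{4|\vx|^{n-2}}.
	\end{align*}
	On $B_s$, the Cauchy--Schwarz inequality gives $s^{1-n}\int_{B_s}|\vH|\,d\mu\leq(D(s)J)^{1/2}$. Thus $D(s)\leq D(\rho)+\frac14J+(MJ)^{1/2}$. Taking the supremum over $s$ and using Claim \ref{cl:quadratic}, we obtain
	\begin{align*}
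		M\leq D(\rho)+\tfrac14\,h^2M^{1-\frac2n}+h\,M^{1-\frac1n}.
	\end{align*}
	Let $u\coloneqq M^{1/n}$ and $u_0\coloneqq D(\rho)^{1/n}\leq u$. Dividing by $u^{n-2}$, we find $(u-\frac h2)^2\leq u_0^2+\frac{h^2}2$. Hence $u\leq u_0+2h$, which proves \eqref{eq:monotone}.\\

	By dominated convergence in \eqref{eq:defLorentz}, $h$ tends to $0$ as $\rho\to0$. Letting $\sigma\to0$ and then $\rho\to0$ in \eqref{eq:monotone}, we deduce that $D(r)$ has a finite limit as $r\to0$. If $\vx_j\to0$, we apply \eqref{eq:monotone} in $\B^d(\vx_j,\rho-|\vx_j|)\subset B_\rho$ and let successively $\sigma\to0$, $j\to+\infty$ and $\rho\to0$. This gives the upper semicontinuity.
\end{proof}

For an immersion of a closed manifold, we let $\sigma\to0$ and $\rho\to+\infty$ in \eqref{eq:monotone}. We obtain
\begin{align}\label{eq:LYLorentz}
	|\B^n|\,\theta_{\vPhi}(\vx)\leq2^n\,\|\vH_{\vPhi}\|_{L^{(n,2)}(\Sigma)}^n.
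\end{align}
This implies Item \ref{it:sharp} of Theorem \ref{th:Lorentz} for $q\leq2$.

\section{Construction of the hypersurfaces}\label{sec:Tubes}

The goal of this section is the following result, valid in all dimensions $n\geq3$.

\begin{proposition}\label{pr:tubes}
	There exist $k_0$ and $C$ depending only on $n$ such that the following holds for all $q\in[2,n]$.
	\begin{enumerate}
		\item For every integer $K>k_0$, there exists an immersion $\vPhi_K\colon\s^1\times\s^{n-1}\to\R^{n+1}$, independent of $q$, with a point of multiplicity at least $K$ and
		\begin{align}\label{eq:tubes}
			\|\vH_{\vPhi_K}\|_{L^{(n,q)}}^q\leq C\sum_{k=1}^{K}k^{1+\frac qn-q}.
		\end{align}
		\item There exists a proper immersion $\vPhi_\infty\colon\s^1\times\R^{n-1}\to\R^{n+1}\setminus\{0\}$ with bounded image, which satisfies \eqref{eq:tubes} with $K=+\infty$ and $\mu_{\vPhi_\infty}(\B^{n+1}(0,r))\simeq r^n|\log r|^{1/2}$ for $r$ small.
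	\end{enumerate}
\end{proposition}

\subsubsection*{Ideas of the proof.}

The Clifford minimal hypersurface $\s^1\times\s^{n-2}\subset\s^n$ is a tube around a great circle. We replace this circle by a helix which slowly exchanges the frequencies $k$ and $k+1$. Locally, this helix is at distance $O(1/k)$ from a great circle, so that Lemma \ref{lm:cones} applies. Globally, the exchange adds one sheet.

\subsubsection*{Setting and notations.}

We write $\R^{n+1}=\C^2\times\R^{n-3}$, and we set $c_1\coloneqq\sqrt{1/(n-1)}$ and $c_2\coloneqq\sqrt{(n-2)/(n-1)}$. The product $\s^1(c_1)\times\s^{n-2}(c_2)$ is minimal in $\s^n$.

\subsection{Tubes around helices}

Consider the curve $\vg(x)\coloneqq(\cos\vp\,e^{ix},\sin\vp\,e^{i\lambda x})\in\C^2$. An orthonormal basis of the orthogonal complement of $\{\vg,\dr_x\vg\}$ in $\C^2$ is given by
\begin{align*}
	\vnu_1\coloneqq\big(-\sin\vp\,e^{ix},\ \cos\vp\,e^{i\lambda x}\big),\qquad\vnu_2\coloneqq\frac{\big(-i\lambda\sin\vp\,e^{ix},\ i\cos\vp\,e^{i\lambda x}\big)}{\sqrt{\cos^2\vp+\lambda^2\sin^2\vp}}.
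\end{align*}
For $\omega=(\omega_1,\omega_2,\omega')\in\s^{n-2}\subset\R^2\times\R^{n-3}$, we define
\begin{align}\label{eq:Ltube}
	\vL_{\vp,\lambda}(x,\omega)\coloneqq\big(c_1\vg+c_2(\omega_1\vnu_1+\omega_2\vnu_2),\ c_2\,\omega'\big)\in\s^n.
\end{align}

\begin{claim}\label{cl:admissible1}
	The family \eqref{eq:Ltube} is admissible.
\end{claim}

\begin{proof}
	The first property holds with $M_\lambda=\mathrm{diag}(i,i\lambda,0)$. For $\lambda=1$, we use the unitary basis $(\cos\vp,\sin\vp)$, $(-\sin\vp,\cos\vp)$ of $\C^2$, in which
	\begin{align*}
		\vL_{\vp,1}(x,\omega)=\big(c_1e^{ix},\ c_2(\omega_1+i\omega_2)e^{ix},\ c_2\,\omega'\big).
	\end{align*}
	This is a covering of $\s^1(c_1)\times\s^{n-2}(c_2)$, hence a minimal immersion.
\end{proof}

\subsection{Adding the sheets one by one}

\begin{proof}[Proof of Proposition \ref{pr:tubes}.]
	\textit{Step 1: A path of curves.}\\
	Let $\vec e_k\coloneqq(1,0)\in\C^2$ if $k$ is odd and $\vec e_k\coloneqq(0,1)$ if $k$ is even. Given an integer $k_0$, we set $t_{k_0}\coloneqq0$ and $t_{k+1}\coloneqq t_k+k$. For $t\in[t_k,t_{k+1}]$ and $\vartheta\in\s^1=\R/2\pi\Z$, we define
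	\begin{align*}
		\vg_t(\vartheta)\coloneqq\cos\vp(t)\,e^{ik\vartheta}\,\vec e_k+\sin\vp(t)\,e^{i(k+1)\vartheta}\,\vec e_{k+1},\qquad\text{where}\quad\vp(t)\coloneqq\chi\left(\frac{t-t_k}{k}\right).
	\end{align*}
	On both sides of each $t_k$, we have $\vg_t(\vartheta)=e^{ik\vartheta}\vec e_k$ for $t$ close to $t_k$. Hence $(\vg_t)_{t\geq0}$ is a smooth family of regular closed curves in $\s^n$. Let $E$ be the vector bundle over $[0,+\infty)\times\s^1$ with fibre $\{\vg_t(\vartheta),\dr_\vartheta\vg_t(\vartheta)\}^\perp\subset\R^{n+1}$. On its unit sphere bundle, we define
	\begin{align}\label{eq:Phitube}
		\vPhi(t,\vartheta,\vnu)\coloneqq e^{-t}\big(c_1\vg_t(\vartheta)+c_2\vnu\big).
	\end{align}
	Note that $|\vPhi|=e^{-t}$. Near $t=t_k$, the map $\vPhi$ is a $k$-fold covering of a cone over $\s^1(c_1)\times\s^{n-2}(c_2)$.\\

	\textit{Step 2: Estimates.}\\
	For $t\in[t_k,t_{k+1}]$, up to exchanging the two factors of $\C^2$, the map $\vPhi$ is $e^{-t}\vL_{\vp(t),\lambda}(x,\omega)$ with $\lambda=1+\frac1k$ and $x=k\vartheta\in\R/2\pi k\Z$. We have $\eta\leq C/k$ in Lemma \ref{lm:cones}. We fix $k_0$ so large that this lemma applies for all $k\geq k_0$. Then $\vPhi$ is an immersion. For every integer $j\in[t_k,t_{k+1})$, the slab $\Sigma_j\coloneqq\{j\leq t\leq j+1\}$ satisfies
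	\begin{align}\label{eq:slab}
		\vol_{g_{\vPhi}}(\Sigma_j)\simeq k\,e^{-nj},\qquad\text{and}\qquad\|\vH_{\vPhi}\|_{L^\infty(\Sigma_j)}\leq\frac{C\,e^j}{k}.
	\end{align}
	There are $k$ such slabs. By \eqref{eq:subadd}, we obtain
	\begin{align}\label{eq:step}
		\|\vH_{\vPhi}\|^q_{L^{(n,q)}(\{t_k\leq t\leq t_{k+1}\})}\leq C\,k^{1+\frac qn-q}.
	\end{align}

	\textit{Step 3: The immersion $\vPhi_\infty$.}\\
	Near $t=0$, the map $\vPhi$ is a cone as in Lemma \ref{lm:caps}, with $\vP(\vartheta)=e^{ik_0\vartheta}$ and $\ell=n-2$. We attach a cap, whose domain is the disc bundle of $E$ over $\{t=0\}$, and we call $\vPhi_\infty$ the resulting immersion. The bundle $E$ is orientable, and its base retracts onto a circle. Hence it is trivial, and the domain of $\vPhi_\infty$ is $\s^1\times\R^{n-1}$. The estimate \eqref{eq:tubes} follows from \eqref{eq:step} and \eqref{eq:subadd}. For $k$ large, we have $k\simeq t^{1/2}$ on $[t_k,t_{k+1}]$. Summing \eqref{eq:slab}, we find $\mu_{\vPhi_\infty}(\B^{n+1}(0,e^{-t}))\simeq t^{1/2}e^{-nt}$ for $t$ large.\\

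	\textit{Step 4: The immersions $\vPhi_K$.}\\
	A cap attached at $t=t_K$ would have $K$ sheets, and an energy of order $K$. We therefore remove the sheets before closing the hypersurface. We keep the curves $\vg_t$ for $0\leq t\leq t_K$, and we replace $\vg_t$ by $\vg_{2t_K-t}$ for $t_K\leq t\leq2t_K$. This is again a smooth family, and we define $\vPhi$ by \eqref{eq:Phitube}, still with the factor $e^{-t}$. The hypothesis of Lemma \ref{lm:cones} is unchanged when $\vp$ is run backwards. Thus the bound \eqref{eq:step} also holds on the reflected intervals.

	Near $t=0$ and $t=2t_K$, the map $\vPhi$ is the same $k_0$-fold covering of a cone. We attach at both ends the caps of Lemma \ref{lm:caps}, whose norms do not depend on $K$. A trivialization of $E$ identifies the domain of the resulting immersion $\vPhi_K$ with $\s^1\times\s^{n-1}$. It satisfies \eqref{eq:tubes}, and every point of the image of $\{t=t_K\}$ has at least $K$ preimages.
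\end{proof}

\begin{proof}[Proof of Theorems \ref{th:multiplicity} and \ref{th:density} for $n\geq4$, and end of the proof of Theorem \ref{th:Lorentz}.]
	We view $\R^{n+1}$ as a subspace of $\R^d$. For $q=n$, the estimate \eqref{eq:tubes} reads $\Wr(\vPhi_K)\leq C\sum_{k\leq K}k^{2-n}$. This is bounded if $n\geq4$, and it is at most $C\log K$ if $n=3$. For $n\geq4$, Lemma \ref{lm:removable} applies to $\vPhi_\infty$ and gives Theorem \ref{th:density}.

	Let now $n\geq3$ and $2<q\leq n$. Since $k^{1+\frac qn-q}=o(k^{\frac qn-1})$, the right-hand side of \eqref{eq:tubes} is $o(K^{q/n})$. Hence $\|\vH_{\vPhi_K}\|^n_{L^{(n,q)}}=o(K)$, and the inequality in Item \ref{it:sharp} of Theorem \ref{th:Lorentz} fails. It then fails for $q>n$ as well, since these norms are weaker.
\end{proof}

\section{The case of dimension three}\label{sec:Three}

In this section, we complete the proofs of Theorems \ref{th:multiplicity} and \ref{th:density}. By Lemma \ref{lm:removable}, it suffices to prove the following result.

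\begin{proposition}\label{pr:three}
	There exists $C>0$ such that the following holds.
	\begin{enumerate}
		\item For every $K$, there exists an immersion of a closed connected oriented $3$-manifold into $\R^8$ with energy at most $C$ and a point of multiplicity at least $K$.
		\item There exists a proper immersion $\vPhi_\infty$ of a $3$-manifold without boundary into $\R^8\setminus\{0\}$, with bounded image and energy at most $C$, such that $\mu_{\vPhi_\infty}(\B^8(0,r))\simeq r^3|\log r|^{1/4}$ for $r$ small.
	\end{enumerate}
\end{proposition}

\subsubsection*{Ideas of the proof.}

At a sequence of scales, the link will consist of $N$ copies of a torus $\vA$ and $N'$ copies of a torus $\vB$. From one of these scales to the next, we join some copies of one torus into a connected cover, deform it into an almost isometric cover of the other torus, and separate the sheets again. The remaining copies are continued as minimal cones.

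\subsubsection*{Setting and notations.}

We write $\R^8=\C^4$, $Y\coloneqq\R/4\pi\Z$ and $\alpha\coloneqq2/\sqrt3$. For $(x,y)\in\R\times Y$, we define
\begin{align}\label{eq:Ltori}
	\vL_{\vp,\lambda}(x,y)\coloneqq\left(\sqrt{\tfrac{\cos^2\vp}2+\tfrac{\sin^2\vp}3}\ e^{iy},\ \ \frac{\cos\vp}{\sqrt2}\,e^{ix},\ \ \frac{\sin\vp}{\sqrt3}\,e^{\frac i2(\sqrt3\lambda x+y)},\ \ \frac{\sin\vp}{\sqrt3}\,e^{\frac i2(\sqrt3\lambda x-y)}\right)\in\s^7.
\end{align}
We consider the two maps
\begin{align*}
	\vA\coloneqq\vL_{0,1}\colon(\R/2\pi\Z)\times Y\to\s^7,\qquad\text{and}\qquad\vB\coloneqq\vL_{\frac\pi2,1}\colon(\R/2\pi\alpha\Z)\times Y\to\s^7.
\end{align*}
They cover the Clifford torus and the equilateral torus respectively. A \emph{copy} of $\vA$ or $\vB$ always refers to these parametrizations, and all coverings are taken in the variable $x$.

\subsubsection*{Structure.}

In Section \ref{sec:trade}, we describe the deformation between covers of $\vA$ and $\vB$. In Section \ref{sec:Pell}, we choose their degrees. In Section \ref{sec:join}, we join and separate sheets. We assemble these pieces in Section \ref{sec:assemble}.

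\subsection{Trading one torus for the other}\label{sec:trade}

\begin{claim}\label{cl:admissible2}
	The family \eqref{eq:Ltori} is admissible, and $\vL_{\vp,1}$ induces the metric $\frac12(dx^2+dy^2)$.
\end{claim}

\begin{proof}
	The first property holds with $M_\lambda=i\,\mathrm{diag}(0,1,\frac{\sqrt3}2\lambda,\frac{\sqrt3}2\lambda)$. The coefficients of the induced metric are
	\begin{align*}
		g_{xx}=\frac{\cos^2\vp+\lambda^2\sin^2\vp}2,\qquad g_{xy}=0,\qquad g_{yy}=\frac{\cos^2\vp}2+\frac{\sin^2\vp}3+\frac{\sin^2\vp}6=\frac12.
	\end{align*}
	For $\lambda=1$, the four frequencies $(0,1)$, $(1,0)$ and $(\frac{\sqrt3}2,\pm\frac12)$ have length one. Hence $\Delta_g\vL_{\vp,1}=-2\vL_{\vp,1}$, which is the equation of minimal surfaces in $\s^7$.
\end{proof}

Let $a,b$ be positive integers such that $\lambda\coloneqq\alpha b/a\in[\frac12,2]$. Since $\frac{\sqrt3}2\lambda a=b$, each map $\vL_{\vp,\lambda}$ is defined on $(\R/2\pi a\Z)\times Y$. We have
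\begin{align}\label{eq:ends}
	\vL_{0,\lambda}(x,y)=\vA(x,y),\qquad\text{and}\qquad\vL_{\frac\pi2,\lambda}(x,y)=\vB(\lambda x,y).
\end{align}
Thus, as $\vp$ goes from $0$ to $\frac\pi2$, the connected cover of $\vA$ of degree $a$ is deformed into the connected cover of $\vB$ of degree $b$. We refer to this deformation, run in either direction, as the \emph{trade} $(a,b)$.

\subsection{Choice of the degrees}\label{sec:Pell}

The area of $N$ copies of $\vA$ and $N'$ copies of $\vB$ is proportional to $N+\alpha N'$. We now increase this number by a sequence of trades.

\begin{lemma}\label{lm:Pell}
	Let $N_0\geq8$ be an integer and $k_0\coloneqq N_0^2$. There exist pairs of non-negative integers $(N_k,N_k')_{k\geq k_0}$, starting from $(N_0,0)$, and pairs of positive integers $(a_k,b_k)_{k\geq k_0}$ such that
	\begin{align*}
		(N_{k+1},N'_{k+1})=(N_k,N'_k)\pm(-a_k,b_k),
	\end{align*}
	and such that, with constants independent of $N_0$,
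	\begin{align}\label{eq:Pell}
		N_k+\alpha N_k'\simeq a_k\simeq b_k\simeq k^{1/2},\qquad\text{and}\qquad\left|\frac{\alpha b_k}{a_k}-1\right|\leq\frac Ck.
	\end{align}
\end{lemma}

\begin{proof}
	Let $R\coloneqq2+\sqrt3$. For $l\geq1$, we define positive integers $p_l,q_l$ by $p_l+\sqrt3q_l=R^l$. Then $p_l-\sqrt3q_l=R^{-l}$. We set
	\begin{align*}
		(a_l^+,b_l^+)\coloneqq(2q_l,\,p_l),\qquad\text{and}\qquad(a_l^-,b_l^-)\coloneqq(2p_l+2q_l,\,p_l+3q_l).
	\end{align*}
	These four integers are comparable to $R^l$. Since $\sqrt3\alpha=2$, we have
	\begin{align}\label{eq:gain}
		\alpha b_l^+-a_l^+=\alpha R^{-l}>0,\qquad\text{and}\qquad a_l^--\alpha b_l^-=\alpha(\sqrt3-1)R^{-l}>0.
	\end{align}
	Assume that $(N_k,N'_k)$ has been defined, with $m_k\coloneqq N_k+\alpha N'_k\geq8$. Since $a_1^++\alpha b_1^-=2+5\alpha<8$, there is a largest $l\geq1$ such that $a_l^++\alpha b_l^-\leq m_k$. It satisfies $R^l\simeq m_k$. Moreover, we have $N_k\geq a_l^+$ or $N'_k\geq b_l^-$. If $N_k\geq a_l^+$, we set
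	\begin{align*}
		(a_k,b_k)\coloneqq(a_l^+,b_l^+),\qquad(N_{k+1},N'_{k+1})\coloneqq(N_k-a_k,N'_k+b_k).
	\end{align*}
	Otherwise, we set
	\begin{align*}
		(a_k,b_k)\coloneqq(a_l^-,b_l^-),\qquad(N_{k+1},N'_{k+1})\coloneqq(N_k+a_k,N'_k-b_k).
	\end{align*}
	In both cases, \eqref{eq:gain} gives
	\begin{align*}
		m_{k+1}-m_k=|\alpha b_k-a_k|\simeq m_k^{-1},\qquad\text{and}\qquad a_k\simeq b_k\simeq m_k.
	\end{align*}
	Hence $m_{k+1}^2-m_k^2\simeq1$. Since $m_{k_0}^2=k_0$, we obtain $m_k^2\simeq k$, and \eqref{eq:Pell} follows.
\end{proof}

\subsection{Joining and separating sheets}\label{sec:join}

A trade requires a connected cover, whose degree changes from one trade to the next. We pass from disjoint copies to a connected cover through a branched covering, and we remove its branch points with the local model $\zeta\mapsto(\zeta^2,s\zeta)$. The next lemma shows that this costs arbitrarily little.

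\begin{lemma}\label{lm:join}
	Let $\vP\in\{\vA,\vB\}$, and let $T\in\{2\pi,2\pi\alpha\}$ be its period in $x$. Let $N\geq1$ and $\eps>0$. There exist a compact oriented surface $S$, a smooth map $\Pi=(t,x)\colon S\to[0,1]\times\R/T\Z$ and an immersion $\vPsi\colon S\times Y\to\R^8$ with the following properties.
	\begin{enumerate}
		\item Near $\dr S=\{t=0\}\cup\{t=1\}$, the map $\Pi$ is an orientation-preserving covering of degree $N$, and $\vPsi=e^{-t}\vP(x,y)$. This covering is trivial over $\{t=0\}$ and connected over $\{t=1\}$.
		\item It holds $e^{-t}\leq|\vPsi|\leq2e^{-t}$, $\ \vol_{g_{\vPsi}}(S\times Y)\simeq N$ and $\|\vH_{\vPsi}\|_{L^{(3,2)}(S\times Y)}\leq\eps$.
	\end{enumerate}
	The same holds with the roles of $\{t=0\}$ and $\{t=1\}$ exchanged.
\end{lemma}

\begin{proof}
	\textit{Step 1: Definition of the immersion.}\\
	Let $\vF\coloneqq e^{-t}\vP(x,y)$ and $z\coloneqq t+ix/\sqrt2$. By Claim \ref{cl:admissible2}, we have
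	\begin{align}\label{eq:F}
		g_{\vF}=e^{-2t}\big(|dz|^2+\tfrac12dy^2\big),\qquad\text{and}\qquad\Delta_z\vF-\dr_t\vF+2\,\dr_y^2\vF=0.
	\end{align}
	Choose $N-1$ disjoint segments $[\frac12,1]\times\{x_j\}$ in the cylinder $[0,1]\times\R/T\Z$. Take $N$ copies of this cylinder, cut the copies $j$ and $j+1$ along the $j$-th segment, and glue them crosswise. We obtain a Riemann surface $S$ with boundary and a branched covering $\Pi$ of degree $N$. Its monodromy is trivial along $\{t=0\}$. Along $\{t=1\}$, it is a product of the transpositions $(j\ \,j+1)$, each taken once, hence an $N$-cycle. Near each of the $N-1$ ramification points, there is a holomorphic coordinate $\zeta$ such that $z=z_j+\zeta^2$.

	Let $w\in C^\infty(S;\C)$ vanish near $\dr S$ and be equal to $\zeta$ near each ramification point. One of the four complex components of $\vP$ vanishes identically. For $s\in(0,1]$, we define $\vPsi_s$ from $\vF\circ\Pi$ by replacing this component by $sw$. Its induced metric is $g_s=\Pi^*g_{\vF}+s^2|dw|^2$, where $\Pi$ acts trivially on $Y$. This is positive definite, so that $\vPsi_s$ is an immersion.\\

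	\textit{Step 2: The mean curvature is bounded uniformly in $s$.}\\
	Near a ramification point, we have $g_s=\Lambda|d\zeta|^2+\frac12e^{-2t}dy^2$ with $\Lambda\coloneqq4|\zeta|^2e^{-2t}+s^2$. Hence
	\begin{align*}
		\Delta_{g_s}=\Lambda^{-1}\big(\Delta_\zeta-\nabla_\zeta t\cdot\nabla_\zeta\big)+2e^{2t}\,\dr_y^2.
	\end{align*}
	Since $\zeta\mapsto z$ is conformal with $|dz|=2|\zeta||d\zeta|$, we deduce from \eqref{eq:F} that
	\begin{align*}
		\Delta_{g_s}(\vF\circ\Pi)=\frac{4|\zeta|^2}{\Lambda}\big(\Delta_z\vF-\dr_t\vF\big)+2e^{2t}\,\dr_y^2\vF=2e^{2t}\,\frac{s^2}{\Lambda}\,\dr_y^2\vF.
	\end{align*}
	We also have
	\begin{align*}
		|\Delta_{g_s}(s\zeta)|=\frac{s\,|\nabla_\zeta t|}{\Lambda}=\frac{2s|\zeta|}{\Lambda}\leq\frac{e^t}2.
	\end{align*}
	Thus $\vH_{\vPsi_s}$ is bounded independently of $s$ on a fixed neighbourhood of the ramification circles. On compact sets disjoint from these circles, $\vPsi_s$ converges smoothly to the minimal immersion $\vF\circ\Pi$ as $s\to0$. Therefore $\vH_{\vPsi_s}$ is uniformly bounded on $S\times Y$ and tends to $0$ almost everywhere.\\

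	\textit{Step 3: Conclusion.}\\
	Since $g_s\leq g_1$, we have $\vol_{g_s}(\{|\vH_{\vPsi_s}|>\tau\})\to0$ for every $\tau>0$. By dominated convergence in \eqref{eq:defLorentz}, the $L^{(3,2)}$-norm of $\vH_{\vPsi_s}$ tends to $0$. The volume of $g_s$ tends to $N$ times that of $g_{\vF}$ on $\{0\leq t\leq1\}$. We take $\vPsi\coloneqq\vPsi_s$ with $s$ small enough. For the last statement, we use the segments $[0,\frac12]\times\{x_j\}$ instead.
\end{proof}

\subsection{Assembling the pieces}\label{sec:assemble}

\begin{proof}[Proof of Proposition \ref{pr:three}.]
	\textit{Step 1: One block.}\\
	We use the sequences of Lemma \ref{lm:Pell}. We set $t_{k_0}\coloneqq0$ and $t_{k+1}\coloneqq t_k+k+2$. We construct an immersion over $[t_k,t_{k+1}]$ which, near $t=t_k$, is the cone over $N_k$ copies of $\vA$ and $N'_k$ copies of $\vB$, and which has the same form near $t=t_{k+1}$ with $(N_{k+1},N'_{k+1})$. Assume first that $N_{k+1}=N_k-a_k$. We select $a_k$ copies of $\vA$, and we continue all the other copies as cones. The selected copies are modified as follows.
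	\begin{itemize}
		\item On $[t_k,t_k+1]$, we join them into a connected cover by a dilate of the immersion of Lemma \ref{lm:join}, with $\eps=2^{-k}$.
		\item On $[t_k+1,t_{k+1}-1]$, we perform the trade $(a_k,b_k)$. That is, we use $e^{-t}\vL_{\vp(t),\lambda}(x,y)$ with $x\in\R/2\pi a_k\Z$, $\lambda=\alpha b_k/a_k$ and $\vp(t)=\chi\big(\frac{t-t_k-1}k\big)$.
		\item On $[t_{k+1}-1,t_{k+1}]$, we separate the resulting cover into $b_k$ copies of $\vB$ by Lemma \ref{lm:join}, again with $\eps=2^{-k}$.
	\end{itemize}
	By \eqref{eq:ends}, two consecutive pieces are isomorphic coverings of the same cone near their common boundary. Hence they glue smoothly. If $N_{k+1}=N_k+a_k$, we select $b_k$ copies of $\vB$ instead, and we run $\vp$ from $\frac\pi2$ to $0$.\\

	\textit{Step 2: Estimates.}\\
	By \eqref{eq:Pell}, the trade satisfies $\eta\leq C/k$ in Lemma \ref{lm:cones}, with $C$ independent of $N_0$. We fix $N_0$ so large that this lemma applies for all $k\geq k_0=N_0^2$. By \eqref{eq:Pell} and Lemmas \ref{lm:cones} and \ref{lm:join}, the slab $\Sigma_j=\{j\leq t\leq j+1\}$ satisfies, for every integer $j\in[t_k,t_{k+1})$,
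	\begin{align}\label{eq:slab3}
		\vol(\Sigma_j)\simeq k^{1/2}e^{-3j}.
	\end{align}
	On the $k$ slabs of the trade, we have $|\vH|\leq Ce^j/k$. On the two remaining slabs, the $L^{(3,2)}$-norm of $\vH$ is at most $2^{-k}$. By \eqref{eq:subadd}, we obtain for $2\leq q\leq3$
	\begin{align}\label{eq:block}
		\|\vH\|^q_{L^{(3,q)}(\{t_k\leq t\leq t_{k+1}\})}\leq C\,k\,\big(k^{\frac16-1}\big)^q+C\,2^{-k}\leq C\,k^{1-\frac{5q}6}.
	\end{align}
	In particular, the energy of the $k$-th block is at most $Ck^{-3/2}$, which is summable.\\

	\textit{Step 3: The immersion $\vPhi_\infty$.}\\
	We glue all the blocks $k\geq k_0$. Near $t=0$, we have $N_0$ copies of the cone over $\vA=\frac1{\sqrt2}(e^{iy},e^{ix},0,0)$. We close each of them by Lemma \ref{lm:caps}, applied with $\vP(y)=e^{iy}$ and $\omega=e^{ix}$. The resulting immersion $\vPhi_\infty$ has finite energy. Outside of the caps, it satisfies $e^{-t}\leq|\vPhi_\infty|\leq2e^{-t}$, so it is proper in $\R^8\setminus\{0\}$. Since $t_k\simeq k^2$ for $k$ large, \eqref{eq:slab3} gives $\mu_{\vPhi_\infty}(\B^8(0,r))\simeq r^3|\log r|^{1/4}$.\\

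	\textit{Step 4: The closed examples.}\\
	Given $K$, we use \eqref{eq:Pell} to choose $k_1\geq k_0$ such that $a_{k_1}\geq K$. We glue the blocks $k_0,\dots,k_1$. As $t$ keeps increasing, we then undo the trades in the order $k_1,\dots,k_0$. This is done by the construction of Step 1 with the roles of $(N_k,N'_k)$ and $(N_{k+1},N'_{k+1})$ exchanged, and the same estimate \eqref{eq:block} holds. We end with $N_0$ copies of the cone over $\vA$, and we close both ends by Lemma \ref{lm:caps}.

	The domain is the product of a closed oriented surface with $Y$. The energy is bounded by $C+C\sum_kk^{-3/2}$, independently of $K$. We keep only the connected component which contains the trade $(a_{k_1},b_{k_1})$. Where $\vp=0$, this trade covers the cone over $\vA$ with degree $a_{k_1}$. This gives points of multiplicity at least $K$.
\end{proof}

\begin{remark}\label{rk:exponents}
	By \eqref{eq:tubes} and \eqref{eq:block}, the varifolds of Theorem \ref{th:density} have mean curvature in $L^{(n,q)}$ for all $q>\frac{2n}{n-1}$ if $n\geq4$, and for all $q>\frac{12}5$ if $n=3$. By Theorem \ref{th:Lorentz}, no such example exists for $q=2$.
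\end{remark}

\begin{remark}
	The infinite density is not caused by self-intersections. If moreover $d\geq2n+1$, proper embeddings into $\R^d\setminus\{0\}$ are dense among proper maps for the strong $C^2$-topology, see \cite[Chapter 2]{hirsch}. A sufficiently fine approximation of $\vPhi_\infty$ has finite energy and the same volume growth. Hence the varifold of Theorem \ref{th:density} can then be taken to be a smooth embedded submanifold of $\R^d\setminus\{0\}$ with multiplicity one.
\end{remark}

\section{Self-intersections with almost minimal energy}\label{sec:Threshold}

In this section, we prove Theorem \ref{th:threshold}. We first fold a hyperplane at a small cost, and then insert the fold into a round sphere. In the next claim, the constants depend on $K$ but \emph{not} on $n$.

\begin{claim}\label{cl:fold}
	There exists $C=C(K)$ such that for every $n\geq3$, there is an immersion $\vPsi\colon\R^n\to\R^{n+1}$ which is a linear embedding outside of a compact set, has a point of multiplicity at least $K$, and satisfies
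	\begin{align*}
		\int_{\R^n}|\vH_{\vPsi}|^n\,d\vol_{g_{\vPsi}}\leq\left(\frac{C}{\sqrt n}\right)^n|\s^{n-2}|.
	\end{align*}
\end{claim}

\begin{proof}
	Choose a regular plane curve with a point of multiplicity $K$, equal to $s\mapsto(s,0)$ for $|s|\geq1$. Up to adding small loops, its total turning is zero. By the Whitney--Graustein theorem \cite{whitney}, it is regularly homotopic to the line, relative to $\{|s|\geq1\}$. Running this homotopy forwards and backwards, we obtain a smooth map $\Gamma\colon[0,+\infty)\times\R\to\R^2$ such that
	\begin{itemize}
		\item $\dr_s\Gamma$ never vanishes,
		\item $\Gamma(r,s)=(s,0)$ outside of $[1,2]\times[-1,1]$,
		\item the curve $\Gamma(\frac32,\cdot)$ has a point of multiplicity at least $K$.
	\end{itemize}
	Let $\eps\coloneqq n^{-1/2}$. For $(y,s)\in\R^{n-1}\times\R$, we define $\vPsi(y,s)\coloneqq(y,\eps\,\Gamma(|y|,s))$. This hypersurface is obtained by rotating the surface $(r,s)\mapsto(r,\eps\,\Gamma(r,s))$ of $\R^3$.

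	The metric of this surface is comparable to $dr^2+\eps^2ds^2$, and its second derivatives are bounded by $C\eps$. Hence its two principal curvatures are bounded by $C/\eps$. Its unit normal is orthogonal to $(1,\eps\,\dr_r\Gamma)$, so that its first component $\nu_1$ satisfies $|\nu_1|\leq C\eps$. The other $n-2$ principal curvatures of $\vPsi$ have modulus $|\nu_1|/r$. We obtain
	\begin{align*}
		|\vH_{\vPsi}|\leq\frac Cn\left(\frac1\eps+n\eps\right)\leq\frac{C}{\sqrt n}.
	\end{align*}
	Finally, $\vH_{\vPsi}$ is supported in $\{1\leq|y|\leq2,\ |s|\leq1\}$, which has volume at most $C\,2^n|\s^{n-2}|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:threshold}.]
	We have $|\s^{n-2}|=\frac{n-1}{2\pi}|\s^n|$. For $n$ large enough, the energy in Claim \ref{cl:fold} is therefore at most $\frac\delta2|\s^n|$. We fix such an $n$.

	Near one of its points, the unit sphere is the graph of $f(y)=1-\sqrt{1-|y|^2}$ over its tangent plane. We multiply $f$ by a cut-off function $\xi(y/r)$, where $\xi$ vanishes on $\B^n(0,1)$ and equals $1$ outside of $\B^n(0,2)$. The first and second derivatives of the product are bounded independently of $r$. Hence the energy changes by $O(r^n)$, which is less than $\frac\delta2|\s^n|$ for $r$ small. The new sphere contains a flat disc. We replace this disc by the corresponding part of a sufficiently small dilate of $\vPsi$. By scale invariance, the resulting immersion of $\s^n$ has energy at most $(1+\delta)|\s^n|$, and it has a point of multiplicity at least $K$.
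\end{proof}

\end{document}
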